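\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\A}{\mathcal A}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\restr}{\upharpoonright}
\newcommand{\cat}{{}^\frown}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Generic reals and degree spectra]{The Degrees That Compute a 1-Generic\\
Do Not Form a Degree Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If every Cohen $1$-generic real computes a copy of a countable
structure, then the structure has a copy that is computable or of
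minimal Turing degree. Hence the degrees that compute a $1$-generic do
not form a degree spectrum, although Shinoda and Slaman found a comeager
class of $1$-generics whose upward closure is one. More generally, every
spectrum that contains a jump traceable degree has a minimal element.
The other finite levels of genericity are settled as well: the upward
closure of the $n$-generics is never a spectrum, and that of the weakly
$n$-generics is a spectrum exactly when $n\le2$. We also answer a
question of Ravishankar on enumerations of generic sets.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{degree spectrum} $\Spec(\A)$ of a countable structure $\A$ is
the class of Turing degrees that compute a copy of $\A$. A central
problem of computable structure theory is to determine which classes of
degrees are spectra. The noncomputable degrees form a
spectrum~\cite{Slaman,Wehner}, and so do the
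nonhyperarithmetic~\cite{GMS} and the nonarithmetic degrees~\cite{HT}.
Andrews and Miller~\cite{AM} proved that the degrees computing a
$1$-random real do not.

For Cohen genericity the earlier results are positive. Shinoda and
Slaman~\cite{ShS} constructed a comeager class of $1$-generic reals
whose upward closure is a spectrum. Csima and Kalimullin~\cite{CK}
showed that the hyperimmune degrees form a spectrum; by
Kurtz~\cite{Kurtz}, these are the degrees that compute a weakly
$1$-generic. Diamondstone, Greenberg, and Turetsky~\cite{DGT} did the
same for the array noncomputable degrees, which are those that compute a
pb-generic~\cite{DJS96}. Thus notions just below and just above
$1$-genericity yield spectra. These results leave open whether
$1$-genericity itself does, that is, whether the class of Shinoda and
Slaman can be taken to consist of all $1$-generics. We show that it
cannot.

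A real is \emph{$1$-generic relative to $Z$} if, for every $Z$-c.e.\
set $W$ of binary strings, it has an initial segment that belongs to $W$
or has no extension in $W$. It is \emph{$n$-generic} if this holds for
$Z=\varnothing^{(n-1)}$, and \emph{weakly $n$-generic} if it has an
initial segment in every dense $\Sigma^0_n$ set of strings.

\begin{theorem}\label{thm:main}
If every $1$-generic real computes a copy of $\A$, then $\A$ has a copy
that is computable or of minimal Turing degree. In particular, the
degrees that compute a $1$-generic do not form a degree spectrum.
\end{theorem}

The proof rests on a general property of spectra. Write
$J^G(n)=\Phi_n^G(n)$. A set $G$ is \emph{jump traceable} if there are
uniformly c.e.\ sets $U_n$, with $|U_n|$ bounded by a computable
function of $n$, such that $J^G(n)\in U_n$ whenever $J^G(n)$ is defined;
see~\cite{Nies}.

\begin{theorem}\label{thm:jt}
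Suppose that a jump traceable set computes a copy of $\A$. Then $\A$ has
a copy $B$ such that every $X\le_T B$ either computes $B$ or is
computable from every copy of $\A$. If $\Spec(\A)$ has no least element,
then there are continuum many such copies, and their degrees are minimal
elements of $\Spec(\A)$.
\end{theorem}

Two further arguments complete the classification.

\begin{theorem}\label{thm:levels}
Let $n\ge1$.
\begin{enumerate}
\item The degrees that compute an $n$-generic do not form a spectrum.
\item The degrees that compute a weakly $n$-generic form a spectrum if
and only if $n\le2$.
\item No nonmeager class of weakly $3$-generic reals has a spectrum as
its upward closure.
\end{enumerate}
\end{theorem}

The case $n=1$ of (2) is the result of~\cite{CK}. Part (3) shows that
the theorem of Shinoda and Slaman has no analogue for weakly $3$-generic
or arithmetically generic reals. In Section~\ref{sec:enum} we consider
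the degrees that enumerate a given generic set, and answer
\cite[Question~2.7]{Rav}.

The plan of the proof comes from Cintioli's theorem that $1$-genericity
is not Weihrauch reducible to the finite intersection
principle~\cite{Cintioli}. There one fixes a computationally weak
$1$-generic parameter, supplied by \cite[Theorem~7.23]{HJS} and
\cite{Kumabe}, and asks whether a functional is constant on some cone of
enumerations. If it is not, its splittings form a perfect tree. If it
is, finite conditions are transferred between parameters to show that
the output is computable. We use the same three ingredients, with a jump
traceable $1$-generic as the parameter and tuples of a structure in
place of enumerations. The new difficulty is that all functionals must
be defeated by one copy. The transfer property therefore has to survive
the passage to a splitting tree, and Lemma~\ref{lem:thin} arranges this.
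Splitting trees go back to Spector's construction of a minimal degree,
and traces were used to control them by Ishmukhametov~\cite{Ish}.

\section{Finite diagrams and conditions}\label{sec:cond}

Structures are countably infinite and have a computable relational
language. List the atomic formulas effectively as
$\varphi_0,\varphi_1,\dots$, so that $\varphi_i$ uses only the variables
$x_0,\dots,x_i$. A \emph{copy} has domain $\omega$ and is identified
with the binary sequence of truth values of the $\varphi_i$ under the
assignment $x_k\mapsto k$.

The symbol $\preceq$ denotes the initial segment relation. For a
functional $\Phi$ and a finite string $p$, let $\Phi^p$ be the finite
output obtained from $p$ in $|p|$ steps. Strings $p,q$ are
\emph{$\Phi$-split} if $\Phi^p$ and $\Phi^q$ are incomparable.

Until the end of the proof of Theorem~\ref{thm:jt}, fix a jump traceable
set $G$ and a copy $C\le_T G$ of $\A$. A \emph{tuple} is a finite
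sequence of distinct elements of $C$. Its \emph{diagram} $D(\bar c)$ is
the string of truth values of $\varphi_i(\bar c)$ for $i<|\bar c|$. If
$g\colon\omega\to\omega$ is a bijection, then $\bigcup_kD(g\restr k)$ is
the copy obtained by pulling $C$ back along $g$.

Call a set \emph{intrinsically c.e.} if it is c.e.\ in every copy of
$\A$. For a set $L$ of tuples and $\bar c\in L$, put
\[
L[\bar c]=\{p:\ p\preceq D(\bar d)\text{ for some }\bar d\in L
\text{ with }\bar d\succeq\bar c\}.
\]
A \emph{condition} is a nonempty set $L$ of tuples such that:
\begin{enumerate}
\item[(C1)] $L$ is c.e.\ in $G$;
\item[(C2)] for all $\bar c\in L$ and $b\in\omega$, some extension of
$\bar c$ in $L$ contains $b$;
\item[(C3)] for all $\bar c\in L$, the tree $L[\bar c]$ is intrinsically
c.e.
\end{enumerate}
No uniformity is required in (C3). The set of all tuples is a condition,
since any copy can enumerate the diagrams of the extensions of an
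isomorphic image of $\bar c$. If $L$ is a condition and $\bar c\in L$,
then the \emph{cone} $\{\bar d\in L:\bar d\succeq\bar c\}$ is also a
condition.

\section{Cones without splittings}

Property (C3) ensures that a functional which is constant on a cone
yields nothing beyond what all copies compute.

\begin{lemma}\label{lem:constant}
Let $L$ be a condition and $\bar c\in L$, and suppose that $L[\bar c]$
contains no $\Phi$-split pair. If $B$ is a path through $L[\bar c]$ and
$\Phi^B$ is total, then $\Phi^B$ is computable from every copy of $\A$.
\end{lemma}

\begin{proof}
Given a copy and a number $n$, enumerate $L[\bar c]$ until a string $p$
with $|\Phi^p|>n$ appears. Long initial segments of $B$ have this
property, so the search halts. As $p$ is not $\Phi$-split from any of
them, $\Phi^p(n)=\Phi^B(n)$.
\end{proof}

\section{From splittings to a c.e.\ tree}

When every cone contains a splitting, $G$ can build a splitting tree. We
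need one that can be enumerated without $G$. The trace provides boundedly
many guesses at each step of the construction, and every guess will
receive its own branch. To preserve (C3), each node also reserves
branches on which the tuple of an earlier node can take over its
diagram, even if that diagram came from a wrong guess.

\begin{lemma}\label{lem:thin}
Let $L$ be a condition such that $L[\bar c]$ contains a $\Phi$-split
pair for every $\bar c\in L$. There are a condition $L'\subseteq L$ and
a c.e.\ set $T\subseteq2^{<\omega}$ such that:
\begin{enumerate}
\item $D(\bar c)\in T$ for every $\bar c\in L'$;
\item any two incomparable members of $T$ are $\Phi$-split.
\end{enumerate}
\end{lemma}

\begin{proof}
First, for all $\bar c\in L$ and $m\ge1$, the tree $L[\bar c]$ contains
$m$ pairwise $\Phi$-split proper extensions of $D(\bar c)$. For $m=1$
use (C2). Given $m$ such strings, let $r$ be one of them, and choose
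$\bar d\succeq\bar c$ in $L$ with $r\preceq D(\bar d)$. Both members of
a split pair in $L[\bar d]$ extend $D(\bar d)$, so this pair can replace
$r$.

\smallskip\noindent\emph{Tasks and traces.}
An \emph{address} is a finite sequence $x$ of pairs of natural numbers.
A \emph{task} is a pair $(x,i)$ with $i\le|x|$. We shall define a
partial $G$-computable function $\theta$ on tasks.

By jump traceability and the $s$-$m$-$n$ theorem, from any index $e$ we
effectively obtain a total computable function $h>0$ and uniformly c.e.\
sets $U_{x,i}$ such that $|U_{x,i}|\le h(x,i)$, and
$\Phi_e^G(x,i)\in U_{x,i}$ whenever this value is defined. The
definition of $\theta$ below is uniform in $h$ and $(U_{x,i})$. By the
recursion theorem we may therefore assume that
\[
\theta(x,i)\in U_{x,i}\quad\text{whenever $\theta(x,i)$ is defined.}
\]
Number the elements of each $U_{x,i}$ from $0$, in order of enumeration.

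A \emph{record} for an address $x$ consists of a string $p$, its
\emph{stem}, and strings
\[
r_{i,j}\qquad(i\le|x|,\ j<h(x,i))
\]
that properly extend $p$ and are pairwise $\Phi$-split. The record is
\emph{realized at} $\bar c\in L$ if $p=D(\bar c)$ and every $r_{i,j}$
belongs to $L[\bar c]$. By the first paragraph, for every $x$ and every
$\bar c\in L$, some record for $x$ is realized at $\bar c$.

\smallskip\noindent\emph{The nodes.}
Without using $G$, we assign records to certain addresses, called
\emph{nodes}. The record of a node $x$ is written $(p_x,(r^x_{i,j}))$.
Fix $\bar c_\varnothing\in L$. The empty address is a node. As the only
exception to the definition of a record, it receives
$p_\varnothing=r^\varnothing_{0,j}=D(\bar c_\varnothing)$ for all
$j<h(\varnothing,0)$.

Let $x$ be a node. An \emph{offer} for the task $(x,i)$ is a sequence
$(\rho_j)_{j<h(x,i)}$ in which $\rho_j$ is a record for $x\cat(i,j)$
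whose stem extends $r^x_{i,j}$. Being an offer is decidable from the
record of $x$. If element number $j$ of $U_{x,i}$ codes an offer, then
$x\cat(i,j)$ becomes a node and receives the $j$th component of that
offer. The set of nodes is c.e., and their records are given by a
partial computable function.

\smallskip\noindent\emph{The true nodes.}
Using $G$, we define $\theta$, declare some nodes \emph{true}, and give
each true node $x$ a tuple $\bar c_x\in L$ at which its record is
realized. The empty address is true, with tuple $\bar c_\varnothing$.

To compute $\theta(x,i)$, wait until $x$ is a node and $y=x\restr i$ has
been declared true. The node $x$ itself need not be true. Search for an
offer $(\rho_j)_{j<h(x,i)}$ for $(x,i)$ and tuples $\bar d_j\in L$ such
that, for every $j$,
\[
\bar d_j\succeq\bar c_y,\qquad
\bar d_j\text{ contains }0,\dots,|x|,\qquad
\rho_j\text{ is realized at }\bar d_j.
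\]
Let $\theta(x,i)$ be the first offer found. When it appears as element
number $j$ of $U_{x,i}$, declare $x\cat(i,j)$ true, with tuple
$\bar d_j$. This is a recursion on $|x|$, and all searches are effective
in $G$ by (C1).

Suppose that $x$ is a node, that $y=x\restr i$ is true, and that
\begin{equation}\label{eq:transfer}
r^x_{i,j}\in L[\bar c_y]\qquad\text{for all }j<h(x,i).
\end{equation}
For each $j$, some extension of $\bar c_y$ in $L$ has a diagram
extending $r^x_{i,j}$. By (C2) we may assume that it contains
$0,\dots,|x|$, and some record for $x\cat(i,j)$ is realized at it. So
$\theta(x,i)$ is defined and belongs to $U_{x,i}$. We conclude:
\begin{itemize}
\item[$(*)$] under these assumptions, $x$ has a true child whose tuple
extends $\bar c_y$ and contains $0,\dots,|x|$.
\end{itemize}
In particular, $(*)$ applies to every true node $x$, with $y=x$.

\smallskip\noindent\emph{Verification.}
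Let $y_0$ be a true child of the empty address, let $N$ be the set of
nodes extending $y_0$, and put
\[
T=\{p_x:x\in N\},\qquad L'=\{\bar c_x:x\in N\text{ is true}\}.
\]
Then $T$ is c.e., $L'$ is a nonempty $G$-c.e.\ subset of $L$, and (1)
holds. Iterating $(*)$ with $y=x$ gives (C2) for $L'$.

If $y\prec x$ in $N$, then $p_x$ properly extends $p_y$. If $x,y\in N$
are incomparable, they pass through different children of some $w\in N$.
Then $p_x$ and $p_y$ extend different strings $r^w_{i,j}$, so they are
$\Phi$-split. This proves (2). It also shows that, for $x,y\in N$, the
relation $p_y\preceq p_x$ implies $y\preceq x$.

It remains to prove (C3). Let $y\in N$ be true and let $i=|y|$. We claim
that
\[
L'[\bar c_y]=\{p:\ p\preceq p_x\text{ for some node }x\succeq y
\text{ satisfying \eqref{eq:transfer}}\}.
\]
Suppose that $x\in N$ is true and $\bar c_x\succeq\bar c_y$. Then
$p_x\succeq p_y$, so $x\succeq y$. The record of $x$ is realized at
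$\bar c_x$, and $L[\bar c_x]\subseteq L[\bar c_y]$, so
\eqref{eq:transfer} holds. Conversely, if a node $x\succeq y$ satisfies
\eqref{eq:transfer}, then $(*)$ gives a member of $L'$ that extends
$\bar c_y$ and whose diagram extends $p_x$. This proves the claim.

The right-hand side can be enumerated from any enumeration of
$L[\bar c_y]$, because the nodes and their records do not depend on $G$.
Since $L[\bar c_y]$ is intrinsically c.e., so is $L'[\bar c_y]$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:jt}]
We choose conditions $L_0\supseteq L_1\supseteq\cdots$ and tuples
$\bar c_e\in L_e$ such that every member of $L_e$ extends $\bar c_e$.
Begin with the set of all tuples and the empty tuple.

At step $e$, if some $L_e[\bar c]$ contains no $\Phi_e$-split pair, let
$L'$ be the cone of $L_e$ above such a $\bar c$. Otherwise let $L'$ and
$T$ be given by Lemma~\ref{lem:thin} for $L_e$ and $\Phi_e$. In either
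case choose $\bar c_{e+1}\in L'$ containing $e$, and let $L_{e+1}$ be
the cone of $L'$ above it. The union of the $\bar c_e$ is a bijection,
so $B=\bigcup_eD(\bar c_e)$ is a copy of $\A$.

Let $X=\Phi_e^B$ be total. In the first case, $B$ is a path through
$L_e[\bar c]$, and Lemma~\ref{lem:constant} shows that every copy
computes $X$. In the second case, arbitrarily long initial segments of
$B$ belong to $T$. A string $p\in T$ with $p\not\prec B$ is incomparable
with one of them, and hence $\Phi_e^p\not\prec X$. Therefore
\[
B=\bigcup\{p\in T:\Phi_e^p\prec X\}\le_T X.
\]

Now assume that $\Spec(\A)$ has no least element. If $X\le_T B$ computes
a copy, then $X$ is not computable from every copy, so $X\equiv_T B$.
Thus the degree of $B$ is minimal in $\Spec(\A)$.

Moreover, for every condition $L$ and $\bar c\in L$, the tree
$L[\bar c]$ contains incomparable strings. Otherwise its unique path
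would be a copy by (C2), and would be computable from every copy by
(C3). So at each step there are two choices of $\bar c_{e+1}$ with
incomparable diagrams. This yields continuum many copies $B$.
\end{proof}

The proof relativizes to any oracle $Z$: give every computation access
to $Z$, and read ``intrinsically c.e.'' as ``c.e.\ in $Y\oplus Z$ for
every copy $Y$''. The hypothesis becomes that $G\oplus Z$ computes a
copy and that $J^{G\oplus Z}$ has a $Z$-c.e.\ trace with a computable
bound. The following standard construction supplies a generic with such
a trace.

\begin{lemma}\label{lem:generic}
For every $Z$ there are a real $G$, $1$-generic relative to $Z$, and
uniformly $Z$-c.e.\ sets $U_e$ with $|U_e|\le2^e$, such that
$J^{G\oplus Z}(e)\in U_e$ whenever this value is defined.
\end{lemma}

\begin{proof}
Let $t_e(\sigma)$ be the first $\tau\succeq\sigma$ found, in a
$Z$-computable search, for which $J^{\tau\oplus Z}(e)$ is defined. Put
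$\sigma_0=\varnothing$. Let $\sigma_{e+1}=t_e(\sigma_e)0$ if
$t_e(\sigma_e)$ is defined, and $\sigma_{e+1}=\sigma_e0$ otherwise. Let
$G=\bigcup_e\sigma_e$.

Given a $Z$-c.e.\ set $W$ of strings, choose $e$ such that
$J^{X\oplus Z}(e)$ is defined exactly when $X$ has an initial segment in
$W$. Either $G$ meets $W$ or $\sigma_e$ has no extension in $W$. Hence
$G$ is $1$-generic relative to $Z$.

Following both alternatives at each step enumerates, relative to $Z$, a
set $S_e$ of at most $2^e$ strings that contains $\sigma_e$. Let $U_e$
consist of the values $J^{t_e(\sigma)\oplus Z}(e)$ for $\sigma\in S_e$.
\end{proof}

Theorem~\ref{thm:main} is the case $Z=\varnothing$ of the next
statement.

\begin{proposition}\label{prop:relative}
Suppose that $G\oplus Z$ computes a copy of $\A$ whenever $G$ is
$1$-generic relative to $Z$. Then $\A$ has a copy $B$ such that every
$X\le_T B\oplus Z$ satisfies $X\le_T Z$ or $B\le_T X\oplus Z$. No real
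computable from $B\oplus Z$ is $1$-generic relative to $Z$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:generic} and the relativized Theorem~\ref{thm:jt},
there is a copy $B$ such that every $X\le_T B\oplus Z$ satisfies
$B\le_T X\oplus Z$ or is computable from $Y\oplus Z$ for every copy $Y$.
In the latter case $X\le_T G\oplus Z$ for comeager many $G$. This
implies $X\le_T Z$, by the Kleene--Post argument.

If $H_0\oplus H_1\le_T B\oplus Z$ were $1$-generic relative to $Z$, we
would have $H_0\nleq_T Z$ and $H_1\nleq_T H_0\oplus Z$. Then $X=H_0$
would satisfy neither alternative.
\end{proof}

\section{Nonmeager spectra}\label{sec:meager}

At higher levels no special generic is needed. Baire category makes the
tree of diagrams above a tuple locally constant, and $\varnothing''$
recognizes where this happens. The tree built below is modelled on the
one used by Andrews, Gerdes, and Miller~\cite{AGM} to show that escaping
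functions need not compute weakly $3$-generics.

\begin{proposition}\label{prop:meager}
If a nonmeager set of reals compute copies of $\A$, then $\A$ has a copy
$B$ such that every $B$-computable function is dominated by a
$\Delta^0_3$ function. In particular, $B$ computes no weakly
$3$-generic.
\end{proposition}

\begin{proof}
For some functional $\Psi$, the analytic set
$\mathcal G=\{X:\Psi^X\text{ is a copy of }\A\}$ is nonmeager, and hence
comeager in a cylinder. After building the stem of this cylinder into
$\Psi$, we may assume that $\mathcal G$ is comeager.

A \emph{label} is a pair $\ell=(\sigma,\bar c)$, where $\sigma$ is a
binary string and $\bar c$ is a tuple of distinct numbers whose diagram
$D(\ell)$ is determined by $\Psi^\sigma$. Labels are ordered by
extension in both coordinates. Let $E(\ell)$ be the set of initial
segments of diagrams of extensions of $\ell$; it is c.e.\ uniformly in
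$\ell$. Call $(\sigma,\bar c)$ \emph{stable} if
$E(\tau,\bar c)=E(\sigma,\bar c)$ for all $\tau\succeq\sigma$. Stability
is a $\Pi^0_2$ property.

Every label $(\sigma,\bar c)$ has a stable extension. Indeed, for
$X\in\mathcal G$ extending $\sigma$, let $E^X$ be the set of initial
segments of diagrams of tuples extending $\bar c$ in the copy $\Psi^X$.
Since $\A$ is countable, $E^X$ takes only countably many values. So one
value $E$ is taken on a dense subset of a cylinder $[\tau]$ with
$\tau\succeq\sigma$. Then $E(\tau',\bar c)=E$ for every
$\tau'\succeq\tau$.

For each label $\ell$, use $\varnothing'$ to choose strings
$p_{\ell,0}\preceq p_{\ell,1}\preceq\cdots$ in $E(\ell)$ with the
following property. For all $e\le m$, either
$|\Phi_e^{p_{\ell,m}}|\ge m$, or no extension of $p_{\ell,m}$ in
$E(\ell)$ has $\Phi_e$-output of length at least $m$.

List the binary strings as $\tau_0,\tau_1,\dots$. List
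$\omega^{<\omega}$ effectively as $\alpha_0,\alpha_1,\dots$, with every
sequence after its proper initial segments. Using $\varnothing''$,
define stable labels $\ell_\alpha$, starting from any stable
$\ell_\varnothing$. Suppose that $\alpha_m=\beta\cat k$ and
$\ell_\beta=(\sigma,\bar c)$. Let $\ell_{\alpha_m}$ be a stable
extension of $(\sigma\tau_k,\bar c)$ whose tuple contains $|\beta|$ and
whose diagram extends $p_{\ell_\beta,m}$. Such a label exists because
$p_{\ell_\beta,m}\in E(\sigma,\bar c)=E(\sigma\tau_k,\bar c)$.

Every string $\tau_k$ is available at each step, so there is
$f\in\omega^\omega$ for which the first coordinates of the
$\ell_{f\restr n}$ converge to a member of $\mathcal G$. The second
coordinates converge to a bijection. Hence
$B=\bigcup_nD(\ell_{f\restr n})$ is a copy of $\A$, and it is a path
through $E(\ell_\beta)$ for every $\beta\prec f$.

Let $\Phi_e^B$ be total and let $n>e$. Take the longest $\beta\prec f$
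among $\alpha_0,\dots,\alpha_{n-1}$. The next initial segment of $f$ is
some $\alpha_m$ with $m\ge n$, so $p_{\ell_\beta,n}\prec B$. By
totality, the $\Phi_e$-output of $p_{\ell_\beta,n}$ has length at least
$n$. Thus $\Phi_e^B(n-1)$ belongs to a finite set that $\varnothing''$
computes from $e$ and $n$, and this gives a $\Delta^0_3$ bound.

Finally, no $\Delta^0_3$ function $F$ dominates the principal function
of a weakly $3$-generic. For each $k$, the strings that force the
principal function to exceed $F$ somewhere beyond $k$ form a dense
$\Sigma^0_3$ set.
\end{proof}

\section{A spectrum for weak 2-genericity}

Call $g$ \emph{escaping} if, for every $\Delta^0_2$ function $F$, there
are infinitely many $n$ with $g(n)>F(n)$. We use two known facts.
Andrews, Gerdes, and Miller~\cite{AGM} proved that a degree computes a
weakly $2$-generic if and only if it computes an escaping function.
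Second, for every countable family $\mathcal F$ of subsets of $\omega$,
there is a graph whose copies are computed by exactly those $X$ that
\emph{enumerate} $\mathcal F$, meaning that $\mathcal F$ is the set of
columns of an $X$-c.e.\ set; see \cite[Section~2]{GMS}. Families were
used in this way for other escaping properties in~\cite{CK,DGT}.

\begin{proposition}\label{prop:escape}
There is a countable family that is enumerated by $X$ if and only if $X$
computes an escaping function.
\end{proposition}

\begin{proof}
Let $f_e(n,s)$ be the largest value that the $e$th binary partial
computable function produces within $s$ steps on arguments $(m,t)$ with
$m\le n$ and $t\le s$, or $0$ if there is none. Put
$f_e(n)=\sup_sf_e(n,s)$. Call $e$ \emph{good} if $f_e(n)$ is finite for
all $n$. For good $e$ the function $f_e$ is $\Delta^0_2$. By the limit
lemma, every $\Delta^0_2$ function is bounded by such an $f_e$.

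For $a\in\omega^\omega$, put
\[
S(e,k,a)=\{\langle0,e,k\rangle\}\cup\{\langle1,n,j\rangle:j\ge a_n\}.
\]
Let $\mathcal F$ consist of the sets $S(e,k,a)$ such that $a$ has finite
support and either $e$ is not good or $a_n>f_e(n)$ for some $n\ge k$.

Suppose that $X$ enumerates $\mathcal F$. For each $e,k$, find a column
containing $\langle0,e,k\rangle$, and let $g_{e,k}(n)$ be the first $j$
for which $\langle1,n,j\rangle$ appears in it. Put
$g(n)=\max_{e,k\le n}g_{e,k}(n)$. If $e$ is good and $k\ge e$, then
$g(n)>f_e(n)$ for some $n\ge k$. So $g$ is escaping.

Conversely, let $g\le_T X$ be escaping. For all $e,k$, all $N>k$, and
all $a\in\omega^N$, we enumerate one column $S(e,k,b)$, where
$b_n=\lim_sb_n(s)$. For $n<N$, let $b_n(s)=a_n$. For $n\ge N$, let
\[
b_n(s)=\max\{0,\ g(n)-f_e(n-1,s)-t_n(s)\},
\]
where $t_n(s)$ counts the stages $s'<s$ at which $b_m(s')>f_e(m,s')$ for
some $m$ with $k\le m<n$. Each $b_n(s)$ is nonincreasing in $s$, so the
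columns are uniformly c.e.\ in $X$.

Call $m$ a \emph{witness} if $f_e(m)=\infty$, or if $m\ge k$ and
$b_m>f_e(m)$. If $m$ is a witness, then $b_n=0$ for all
$n\ge\max\{N,m+1\}$, since one of the two subtracted terms tends to
infinity. Thus every column with a witness belongs to $\mathcal F$.
Every member of $\mathcal F$ also occurs as a column: take $N$ beyond
its support and beyond a number $m$ that witnesses its membership.

Suppose that some column has no witness. Then $e$ is good. Let $u(n)$ be
the least stage by which $f_e(m,s)$ has reached its limit for all $m<n$;
this is a $\Delta^0_2$ function. By induction on $n$, the value $b_n(s)$
is constant for $s\ge u(n)$, and no stage $s'\ge u(n)$ is counted in
$t_n$. Indeed, at such a stage $b_m(s')$ and $f_e(m,s')$ have their
final values for all $m<n$, and no $m$ is a witness. Therefore
\[
b_n\ge g(n)-f_e(n)-u(n)\qquad(n\ge N).
\]
Some $n\ge N$ satisfies $g(n)>2f_e(n)+u(n)$. This $n$ is a witness, a
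contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:levels}]
For (1), apply Proposition~\ref{prop:relative} with
$Z=\varnothing^{(n-1)}$. Part (3) follows from
Proposition~\ref{prop:meager}, and gives (2) for $n\ge3$. The case $n=2$
follows from Proposition~\ref{prop:escape} and the two facts preceding
it. The case $n=1$ is in~\cite{CK,Kurtz}.
\end{proof}

\section{Consequences for enumerations}\label{sec:enum}

An \emph{enumeration} of a nonempty set $X$ is a function with range
$X$. The degrees that compute one form a spectrum, given by the family
$\{X\}$. By Selman's theorem~\cite{Selman}, $X$ is \emph{quasiminimal}
exactly when it is not c.e.\ and only computable sets are computable
from all of its enumerations. Slaman and Sorbi~\cite{SlS} constructed a
quasiminimal set that is c.e.\ in uncountably many minimal degrees.
Ravishankar~\cite{Rav} showed that some quasiminimal sets are c.e.\ in
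none. Applying Theorem~\ref{thm:jt} to the family $\{X\}$ gives a
general sufficient condition.

\begin{corollary}
A quasiminimal set that is c.e.\ in a jump traceable set is c.e.\ in
continuum many minimal Turing degrees.
\end{corollary}

Ravishankar also proved that every $3$-generic set has an enumeration
that computes no weakly $3$-generic \cite[Theorem~2.6]{Rav}. He asked
whether this fails at some lower level of genericity or weak genericity
\cite[Question~2.7]{Rav}. It does, and the threshold can be located
exactly.

\begin{theorem}\label{thm:enum}
\leavevmode
\begin{enumerate}
\item Every $2$-generic set has an enumeration that computes no weakly
$3$-generic.
\item There is a weakly $2$-generic set all of whose enumerations
compute weakly $3$-generics.
\end{enumerate}
\end{theorem}

Part (1) refines the tree constructions of~\cite{AGM,Rav} by letting
$\varnothing'$ produce the candidates for the children of each node. The
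decoding in (2), which follows whichever alternative is enumerated
first, adapts the thick sets of \cite[Section~4]{Rav}.

\begin{proof}[Proof of (1)]
Here all functionals are $\{0,1\}$-valued. A \emph{label} is now a pair
$(\sigma,\bar c)$, where $\bar c$ is a finite sequence of positions at
which the binary string $\sigma$ has value $1$. Its \emph{$e$-output} is
$\Phi_e^{\bar c}$. A label \emph{kills} $e$ if the $e$-outputs of its
extensions have bounded length; this is a $\Sigma^0_2$ property. It
\emph{secures} $e$ if none of its extensions kills $e$. Both properties
pass to extensions. We build a tree of labels, with root
$(\varnothing,\varnothing)$, in which each node at level $n$ kills or
secures every $e<n$.

Let $\ell=(\sigma,\bar c)$ be a node at level $n$, and let $F$ be the
set of $e<n$ that it secures. A \emph{$j$-pattern} is a family
$(\rho_e)_{e\in F}$ of binary strings of a common length such that some
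extension of $(\sigma0^j,\bar c)$ has $e$-output extending $\rho_e$ for
all $e\in F$. Restrictions of $j$-patterns are $j$-patterns, every
$j$-pattern extends to longer ones, and every $(j+1)$-pattern is a
$j$-pattern. Order patterns of equal length lexicographically after
interleaving their strings, and let $\pi_j$ be the least $j$-pattern of
length $j$. For $j\ge m$, the restriction $\pi_j\restr m$ is the least
$j$-pattern of length $m$, so it is nondecreasing in $j$. Hence the
$\pi_j$ converge to a family of reals $(z_{\ell,e})_{e\in F}$. Given
$\ell$ and $F$, the oracle $\varnothing'$ computes $(\pi_j)$, and
$\varnothing''$ computes the limit and a modulus of convergence.

List the binary strings as $\tau_j$, with $|\tau_j|\le j$. Changing
zeros to ones in the string of a label produces a label. So
$\varnothing'$ finds an extension $\ell_j$ of $(\sigma\tau_j,\bar c)$
whose outputs extend $\pi_j$. We may also require that its string be
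longer than $\sigma$ and that its sequence list every $1$ of $\sigma$.
Search with $\varnothing'$ for an extension of $\ell_j$ that kills $n$.
Let $\ell_j^*$ be the first one found, if there is one. Otherwise let
$\ell_j^*=\ell_j$, which then secures $n$. The children of $\ell$ are
the $\ell_j^*$ with $j\ge j(\ell)$, for a threshold $j(\ell)$ chosen
below. Different nodes are kept distinct even if their labels coincide.

Let $X$ be $2$-generic, and suppose that $\sigma\prec X$. We claim that
the string of some child of $\ell$ is an initial segment of $X$. The
strings of the children found by a successful search form a $\Sigma^0_2$
set $V$. If $X$ does not meet $V$, then some $\sigma\tau\prec X$ has no
extension in $V$. The strings of the $\ell_j$ with $j\ge j(\ell)$ and
$\tau_j\succeq\tau$ form a $\Sigma^0_2$ set that is dense above
$\sigma\tau$, so $X$ meets it. For the corresponding $j$ the search must
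fail, and $\ell_j$ is a child. This proves the claim. Consequently,
whatever the thresholds, the sequences along some branch form an
enumeration $I$ of $X$.

We choose the thresholds with oracle $\varnothing''$, keeping a finite
subtree $S$ of nodes whose thresholds are fixed. Initially $S$ contains
the root, with threshold $0$. At odd stages we add a child of a member
of $S$, with threshold $0$, in such a way that every node eventually
enters $S$. At even stages we treat in turn all pairs $(\nu,\rho)$,
where $\rho$ is a string and $\nu\in S$ is a node at some level $e+1$
that secures $e$.

Choose $\rho'\succeq\rho$ that is not an initial segment of $z_{\mu,e}$
for any $\mu\in S$ at or above $\nu$. Using the moduli, find a finite
set $S'$ of children of these nodes, disjoint from $S$, such that every
child of such a $\mu$ outside $S\cup S'$ has $e$-output extending
$z_{\mu,e}\restr|\rho'|$. Choose $\rho''\succeq\rho'$ that is not an
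initial segment of $z_{\mu,e}$ for any $\mu\in S'$. Add each $\mu\in S'$
to $S$, with a threshold so large that all its children have $e$-output
extending $z_{\mu,e}\restr|\rho''|$. Enumerate $\rho''$ into a set
$W_\nu$. On any branch through $\nu$, the first node outside the
enlarged $S$ has $e$-output incomparable with $\rho''$.

Thus $W_\nu$ is a dense $\Sigma^0_3$ set that is not met by the
$e$-output of any branch through $\nu$. For each $e$, consider the node
$\nu$ at level $e+1$ on the branch of $I$. If it kills $e$, then
$\Phi_e^I$ is partial. If it secures $e$, then $\Phi_e^I$ does not meet
$W_\nu$.
\end{proof}

\begin{proof}[Proof of (2)]
Let $(V_n)$ be a uniform list of the $\Sigma^0_2$ sets of strings in
which each occurs infinitely often. Fix a computable function
$\tau(\sigma,n,s)\succeq\sigma$ that converges, as $s\to\infty$, to an
extension of $\sigma$ in $V_n$ whenever one exists. Write
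$\widehat0=10$ and $\widehat1=01$. For finite sequences $a$ of pairs of
bits, define $\sigma_s(\varnothing)=\varnothing$ and
\[
\sigma_s(a\cat(0,b))=\sigma_s(a)\,\widehat0\,\widehat b,\qquad
\sigma_s(a\cat(1,b))=\tau\bigl(\sigma_s(a)\,\widehat1,|a|,s\bigr)\,
\widehat b.
\]
Let $\alpha=((v_n,b_n))_{n\in\omega}$ be a sequence in which $v_n=1$
only if $V_n$ is dense. Each $\sigma_s(\alpha\restr n)$ is eventually
constant in $s$, and the limits are initial segments of a set $X$.

An enumeration of $X$ computes a real $H$ as follows. To find $H(n)$,
search for $s>n$ and $a$ of length $n+1$ such that every $1$ of
$\sigma_s(a)$ has been enumerated. Output the second bit of the last
pair of $a$. The search halts, since $a=\alpha\restr(n+1)$ works for
large $s$.

Call $n$ \emph{settled} if $\sigma_s(\alpha\restr k)$ has its final
value for all $k\le n+1$ and $s>n$. In that case $H(n)=b_n$. Indeed, if
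$s>n$ and $a\ne\alpha\restr(n+1)$, then $\sigma_s(a)$ and $X$ have a
common initial segment that is followed by $\widehat0$ in one and by
$\widehat1$ in the other. So $\sigma_s(a)$ has a $1$ outside $X$.

Build $\alpha$ by alternating two kinds of finite extension. To make $X$
meet a dense $\Sigma^0_2$ set $V$, append pairs $(0,0)$ until the length
$n$ satisfies $V_n=V$, and then append $(1,0)$. To make $H$ meet a dense
$\Sigma^0_3$ set $W$, choose $n_0$ beyond the current length and beyond
the stage at which the strings of the current initial segments reach
their limits. Treating the strings of length $n_0$ one after another,
find $\rho$ such that each of them, followed by $\rho$, has an initial
segment in $W$. Append pairs $(0,0)$ up to length $n_0$, and then the
pairs $(0,\rho(i))$ for $i<|\rho|$. The numbers $n_0+i$ are settled, so
$H$ meets $W$ for every enumeration of $X$.
\end{proof}

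\section{Traces and nonuniformity}

Theorem~\ref{thm:main} makes no uniformity assumption. Different
$1$-generics may compute their copies through different functionals, and
the copy $B$ defeats all functionals at once. The theorem also excludes
every other class that contains the $1$-generic degrees and omits both
$\mathbf0$ and the minimal degrees. For example, the degrees that lie
strictly above a nonzero degree do not form a spectrum.

Jump traceability cannot be replaced by lowness in
Theorem~\ref{thm:jt}. The array noncomputable degrees form a
spectrum~\cite{DGT} and include low degrees~\cite{DJS90}. This spectrum
has no minimal element: each of its members computes a
pb-generic~\cite{DJS96}, whose even half is a pb-generic of strictly
smaller degree.

We do not know whether c.e.\ traceability, which concerns only total
functions, suffices in Theorem~\ref{thm:jt}. The function $\theta$ in
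Lemma~\ref{lem:thin} can be partial, because a diagram that comes from a
wrong guess need not be realizable over the tuple of an earlier true
node.

\end{document}
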